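\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{The Cost of Individual Ethics in Phase I Cancer Trial Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimal global risk of a Bayesian Phase~I trial with a continuous dose range is determined asymptotically, together with the cost of dosing each patient without regard to later ones. The continual reassessment method (CRM) and escalation with overdose control (EWOC) are shown to be first-order optimal for a broad class of parametric and nonparametric priors. In the two-parameter logistic model with horizon $N$, the risk of EWOC exceeds the minimum by the factor $1+\{1+o(1)\}/(2\log N)$. A suitably weighted two-patient look-ahead design reduces this factor to $1+O(N^{-\epsilon})$, which proves a conjecture of Bartroff and Lai (2011) for regular priors. Under deviance loss, the minimal risk is found up to an additive $o(1)$, and it is attained to that accuracy by the CRM that sets each patient's predictive probability of toxicity at the target.
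\end{abstract}

\section{Introduction}

The patients in a Phase~I cancer trial are being treated, and they are also the source of the data from which later doses are chosen. The dose sought is the \textit{maximum tolerated dose} (MTD), at which a \textit{dose limiting toxicity} (DLT) has a prescribed probability $p$. Individual ethics asks that each patient receive the best current estimate of the MTD. This is the principle of the ``continual reassessment method'' (CRM) of O'Quigley, Pepe and Fisher (1990) and of ``escalation with overdose control'' (EWOC), due to Babb, Rogatko and Zacks (1998). Collective ethics asks that the total loss over present and future patients be small, which may call for more informative doses. Bartroff and Lai (2010, 2011) expressed the second aim as the minimization of a global risk. Because the resulting dynamic program is infinite-dimensional, their 2011 paper proposed a design that considers only two patients at a time and gives the second a weight $\lambda$. They conjectured that a suitable $\lambda$ brings its global risk close to the minimum, and they asked for a lower bound against which designs could be assessed.

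The closest asymptotic theory is that of Lai and Robbins (1979), whose adaptive stochastic approximation schemes estimate a regression root efficiently with cumulative squared error of order $\log n$. Wu (1985) and Ying and Wu (1997) studied related likelihood recursions. Simply using the current estimate can fail when the slope is unknown (Lai and Robbins, 1982). For dose finding, Shen and O'Quigley (1996) and Zacks, Rogatko and Babb (1998) proved consistency results with one-parameter models. On a finite dose set, Azriel, Mandel and Rinott (2011) showed that always treating at the estimated MTD cannot be consistent without strong assumptions. Work on the global risk itself has relied on rollout algorithms (Bartroff and Lai, 2010; Lee, 2026), which improve on a given design but do not say how far it is from the optimum.

In this paper we evaluate that distance for continuous doses and long horizons. Section~\ref{sec:frame} describes the risks and designs. Section~\ref{sec:main} gives the minimal global risk, the cost of myopic dosing, and the resolution of the conjecture. Section~\ref{sec:ill} illustrates the results, Section~\ref{sec:conc} discusses their scope, and the proofs are in the Appendix.

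\section{Loss Functions, Global Risk and Look-Ahead Designs}\label{sec:frame}

Rescale the dose space to $[0,1]$. Let $F_\theta(x)$ be the probability of DLT at dose $x$, let $\eta=F_\theta^{-1}(p)\in[0,1]$ be the MTD, and put $v=p(1-p)$. The $i$th patient receives dose $x_i$ and has response $y_i\sim\mathrm{Bern}(F_\theta(x_i))$. A design specifies each dose as a function of the earlier responses; randomization cannot lower a Bayes risk and is ignored. The standard model is the logistic model
\begin{equation}\label{eq:logit}
F_\theta(x)=\frac{pe^{\beta(x-\eta)}}{1-p+pe^{\beta(x-\eta)}},\qquad \theta=(\eta,\beta),\quad\beta>0 .
\end{equation}
Let $\Pi_0$ be the prior distribution and $\Pi_n$ the posterior distribution given the first $n$ responses $\F_n$. We write $P_n,E_n,\Var_n,\Cov_n$ for conditioning on $\F_n$, while $P$ and $E$ average over both $\theta$ and the data.

The posterior mean of $\eta$, used by CRM, and its posterior $\omega$-quantile, used by EWOC, minimize the posterior expectations of
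\begin{align}
h(\eta,x)&=(\eta-x)^2,\label{eq:sq}\\
h(\eta,x)&=\omega(\eta-x)^++(1-\omega)(x-\eta)^+,\label{eq:ewoc}
\end{align}
respectively, where $0<\omega<1$. The global risk of a design has a finite-horizon and a discounted form,
\begin{equation}\label{eq:risk}
R_N=E\sum_{i=1}^Nh(\eta,x_i),\qquad R^\delta=E\sum_{i=1}^\infty\delta^{i-1}h(\eta,x_i).
\end{equation}
Their infima over all designs are $V_N$ and $V^\delta$. In the discounted case we put $N=1/(1-\delta)$. Statements about $R$ and $V$ without indices hold for both forms as $N\to\infty$.

Let $m(\Pi)=\min_xE_\Pi h(\eta,x)$, and let $\Pi_{n,x}$ be the random posterior distribution obtained from $\Pi_n$ after one more response at dose $x$. The \textit{look-ahead design} of Bartroff and Lai (2011) takes
\begin{equation}\label{eq:look}
x_{n+1}\in\arg\min_{0\le x\le1}\ \{E_nh(\eta,x)+\lambda E_n\,m(\Pi_{n,x})\},
\end{equation}
with ties broken arbitrarily. We denote its global risk by $R(\lambda)$. The case $\lambda=0$ is the myopic design, which is CRM for (\ref{eq:sq}) and EWOC for (\ref{eq:ewoc}).

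Our first result needs no particular model, only the following conditions.
\begin{itemize}
\item[(A1)] There are constants $a_1,a_2$ with $0<a_1\le F_\theta'(x)\le a_2$ for all $\theta$ and $x$.
\item[(A2)] The parameter $\theta=(\eta,\nu)$ ranges over the product of $[0,1]$ and a standard Borel space. For each $\nu$, the map $(x,\eta)\mapsto F_{(\eta,\nu)}(x)$ is $C^2$ on $[0,1]^2$ with values in $(0,1)$. The prior distribution of $\eta$ given $\nu$ has a density.
\end{itemize}

\textit{Example 1: Parametric models.} The conditions hold for (\ref{eq:logit}) with any prior density under which $\beta$ is bounded away from $0$ and $\infty$. They also hold for the one-parameter model $\{(\tanh x+1)/2\}^\theta$ with any prior density for its MTD on $[0,1]$.

\medskip
\textit{Example 2: Nonparametric models.} Let $\operatorname{logit}F_\theta(x)=\operatorname{logit}p+\nu(x)-\nu(\eta)$, where $\nu$ is a random $C^2$ function whose derivative lies between two positive constants. The distribution of $\nu$ is otherwise arbitrary, as is the conditional density of $\eta$.

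\section{Minimal Global Risk and the Cost of Individual Ethics}\label{sec:main}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put
$$z=\Phi^{-1}(\omega),\qquad\sigma=\sqrt v/F_\theta'(\eta).$$

\subsection{First-Order Optimality in General Models}

Doses that converge to the MTD carry less and less information about the slope of $F_\theta$, yet the slope is needed to convert responses into dose corrections. The following theorem shows that enough is learned without deliberate experimentation.

\begin{theorem}\label{thm:first}
Assume {\rm(A1)} and {\rm(A2)}. For the squared error loss {\rm(\ref{eq:sq})}, $V\sim E(\sigma^2)\log N$. For the EWOC loss {\rm(\ref{eq:ewoc})},
$$V_N\sim2\phi(z)E(\sigma)\sqrt N,\qquad V^\delta\sim\phi(z)E(\sigma)\sqrt{\pi N}.$$
For both losses and every fixed $\lambda\ge0$, $R(\lambda)/V\to1$.
\end{theorem}

The constant for squared error is the prior average of the one familiar from Lai and Robbins (1979). Here it is attained in expectation, and by the Bayesian designs themselves. The proof also shows that under (A1) alone, for every prior and every $n$, the $n$th patient's expected loss is at most $C/n$ for CRM and $C/\sqrt n$ for EWOC, with $C$ depending only on $a_1$, $a_2$ and $\omega$.

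\subsection{The Cost of Myopia and Its Removal by Looking Ahead}

Theorem~\ref{thm:first} confirms the conjecture in the sense of a ratio of risks, but it does not distinguish looking ahead from myopia. The next theorem does so. Define the benchmark $V^*$ by
$$V_N^*=\phi(z)E(\sigma)\sum_{i=1}^Ni^{-1/2},\qquad V^{*\delta}=\phi(z)E(\sigma)\sum_{i=1}^\infty\delta^{i-1}i^{-1/2}.$$

\begin{theorem}\label{thm:second}
Consider the logistic model {\rm(\ref{eq:logit})} with the EWOC loss {\rm(\ref{eq:ewoc})}. Suppose that the prior distribution has a positive Lipschitz density $\pi_0$ on $[0,1]\times[\beta_0,\beta_1]$, where $0<\beta_0<\beta_1<\infty$. Then:
\begin{itemize}
\item[(i)] $V\ge V^*-O(N^{1/4}\log N)$.
\item[(ii)] If $\lambda=N^\gamma$ with $0<\gamma<1/4$, then $R(\lambda)\le V^*+O(N^{1/2-\epsilon})$ for some $\epsilon\in(0,1/4)$. Hence $R(\lambda)/V=1+O(N^{-\epsilon})$.
\item[(iii)] The risk of EWOC satisfies
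\begin{equation}\label{eq:price}
\frac{R(0)}{V}=1+\frac{1+o(1)}{2\log N}.
\end{equation}
\end{itemize}
In particular, $\{R(N^\gamma)-V\}/\{R(0)-V\}\to0$.
\end{theorem}

Thus with $\lambda=(1-\delta)^{-\gamma}$, considering one further patient recovers asymptotically all of the advantage that exact dynamic programming has over EWOC. The coefficient $1/2$ in (\ref{eq:price}) does not depend on the prior, on $p$, or on $\omega$. The excess arises because EWOC gathers information about $\beta$ only at the rate $\log n$, whereas the look-ahead design makes the posterior variance of $\beta$ polynomially small early in the trial.

\subsection{Deviance Loss and Optimality up to a Vanishing Error}

Loss can also be measured on the probability scale. The smooth measure associated with the likelihood is the Kullback--Leibler divergence, or deviance loss,
\begin{equation}\label{eq:dev}
h(\theta,x)=\mathrm{KL}(F_\theta(x),p),\qquad \mathrm{KL}(q,p)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}.
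\end{equation}
Near the MTD it behaves like $\{F_\theta(x)-p\}^2/(2v)$. Define the global risks by using (\ref{eq:dev}) in (\ref{eq:risk}). One of the forms of CRM given by O'Quigley et al.\ (1990) matches the posterior mean of the DLT probability to the target. With continuous doses it takes $x_{n+1}$ to be the unique solution of
\begin{equation}\label{eq:crm}
E_nF_\theta(x_{n+1})=p .
\end{equation}
We call this the \textit{predictive CRM}. It involves neither the horizon nor any future patient.

\begin{theorem}\label{thm:third}
Consider the logistic model {\rm(\ref{eq:logit})} with the loss {\rm(\ref{eq:dev})}. Suppose that $(\eta,\beta)$ has a prior density $\pi_0$ on $[0,1]\times(0,\infty)$ with $E|\log\pi_0(\theta)|<\infty$ and $E|\log\beta|<\infty$. Then the risk of the predictive CRM satisfies
$$R-V\to0 .$$
Moreover, with $\mathcal H=-E\log\pi_0(\theta)$,
\begin{equation}\label{eq:three}
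V_N=\tfrac12\log N+\tfrac12\log\log N+\mathcal H+\log\frac{\sqrt{p(1-p)}}{2\pi e}+o(1).
\end{equation}
The same expansion holds for $V^\delta$ after subtracting half of Euler's constant.
\end{theorem}

Although both risks tend to infinity, the total benefit of dynamic programming, summed over all patients, tends to zero. The explanation begins with an identity. Let $I_n$ be the mutual information between $\theta$ and the first $n$ responses. Splitting each divergence at the predictive probability gives, for every design,
\begin{equation}\label{eq:id}
R_n=I_n+\sum_{i=1}^nE\,\mathrm{KL}(E_{i-1}F_\theta(x_i),p).
\end{equation}
The predictive CRM makes the sum vanish. It remains to show that no competitive design can acquire appreciably less information, and this is the main part of the proof.

\medskip
\noindent\textit{Remark:} For regular independent sampling, each parameter contributes $\frac12\log n$ to the information (Clarke and Barron, 1990). In (\ref{eq:three}) the slope contributes only $\frac12\log\log N$. Jedynak, Frazier and Sznitman (2012) and Kujala (2016) proved optimality properties of greedy rules whose aim is to maximize information. In (\ref{eq:id}), by contrast, information is a cost borne by the patients.

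\section{Implementation and an Illustration}\label{sec:ill}

The designs above require no new algorithms. Equation (\ref{eq:crm}) is monotone in the dose, and Bartroff and Lai (2011, Section~4) describe the computation of (\ref{eq:look}). In the logistic model $\sigma=1/(\beta\sqrt v)$, so that $V^*$ requires only the prior mean of $1/\beta$.

For their colon cancer trial, Babb et al.\ (1998) took $p=1/3$ and a uniform prior for $(\rho,\eta)$ on $[0,p]\times[0,1]$, where $\rho=F_\theta(0)$. This gives $\pi_0(\eta,\beta)=\eta\rho(1-\rho)/p$. Theorem~\ref{thm:third} applies with $\mathcal H=3+p^{-1}(1-p)\log(1-p)$, and the constant term in (\ref{eq:three}) is approximately $-1.40$. This prior allows arbitrarily flat curves and has $E\sigma=\infty$, so it is not covered by Theorems~\ref{thm:first} and~\ref{thm:second}. Theorem~\ref{thm:first} applies once its slope is truncated.

The leading term of the relative excess in (\ref{eq:price}) is $16\%$ at $N=24$ and still $7\%$ at $N=1000$. These values are not finite-sample guarantees. They do show that first-order optimality of EWOC is compatible with the appreciable gains from looking ahead reported in simulations by Bartroff and Lai (2010, 2011).

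\section{Conclusion and Discussion}\label{sec:conc}

With continuous doses, individual and collective ethics agree to first order, even when the shape of the dose-toxicity curve is left nonparametric. Beyond first order, the logistic model shows that the answer depends on the loss. Under deviance loss, every unit of information costs a unit of risk, and deliberate experimentation gains nothing in the limit. Under the EWOC loss, the total risk is of order $\sqrt N$, so a short period of experimentation is cheap. It saves the fraction $1/(2\log N)$ of the risk, and the look-ahead design achieves this saving.

The results concern prior-averaged risk over long horizons, with no terminal loss and no restriction on escalation. They should not be transferred to a fixed finite set of doses, where the obstruction of Azriel et al.\ (2011) arises. We have not determined the best exponent in Theorem~\ref{thm:second}(ii), or the behavior of EWOC under priors with $E\sigma=\infty$.

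\section*{Appendix}

Write $F_i=F_\theta(x_i)$, $\bar x_n=n^{-1}\sum_{i\le n}x_i$, and
$$A_n=\sum_{i\le n}(y_i-F_i),\quad W_n=\sum_{i\le n}(y_i-p),\quad D_n=\sum_{i\le n}|x_i-\eta|,\quad S_n=\sum_{i\le n}(x_i-\eta)^2 .$$
Put $\wt A_n=A_n/\sqrt{nv}$ and $w_n=W_n/\sqrt{nv}$. Given $\theta$, $A_n$ is a martingale with increments bounded by $1$, so every moment of $\wt A_n$ is bounded uniformly in $n$ and the design. Let $P_\theta$ be the law of the responses given $\theta$. Under $P^\circ$ the responses are i.i.d.\ $\mathrm{Bern}(p)$ and independent of $\theta\sim\Pi_0$, the dose rule being unchanged. The variable $Z$ is standard normal and independent of everything else. Positive constants $c,C$ do not depend on $n$, $\lambda$ or the design unless so subscripted.

If $T$ is an independent variable with $P(T\ge i)=\delta^{i-1}$, then $R^\delta=ER_T$ for each design, and hence $V^\delta\ge EV_T$. Since $T/N$ is asymptotically standard exponential, the discounted statements follow by averaging the finite-horizon bounds below over $T$.

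\subsection*{A.1\quad First-order theory}

Let $r=2$ for (\ref{eq:sq}) and $r=1$ for (\ref{eq:ewoc}). Put $c_h=\min_tEh(Z,t)$, which equals $1$ and $\phi(z)$, respectively. Define
$$m_n=m(\Pi_n),\qquad G_n(x)=m_n-E_n\,m(\Pi_{n,x}),\qquad e_{n+1}=E_nh(\eta,x_{n+1})-m_n .$$
All three lie in $[0,1]$, and $m_n$ is a supermartingale. The case $r=1$ of the next lemma adapts the information-ratio and quantization arguments of Russo and Van Roy (2016) and Dong and Van Roy (2018).

\begin{lemma}\label{lem:rate}
Under {\rm(A1)}, the design {\rm(\ref{eq:look})} has the following properties.
\begin{itemize}
\item[(a)] $e_{n+1}\le\lambda m_n$ and $\sum_{i>n}Ee_i\le\lambda Em_n$.
\item[(b)] $Em_n\le C/n$ if $r=2$, and $Em_n\le Cn^{-1/2}(1+\lambda^{3/2}/n)$ if $r=1$.
\item[(c)] $\sum_{i=n}^{2n-1}E(m_i^2)\le C_\lambda n^{1-r}$.
\end{itemize}
\end{lemma}

\noindent\textit{Proof.} Comparison with a myopic dose $x^*$ in (\ref{eq:look}) gives
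$$e_{n+1}\le\lambda\{G_n(x_{n+1})-G_n(x^*)\}.$$
Since $EG_n(x_{n+1})=Em_n-Em_{n+1}$, (a) follows. We also have $G_n(x_{n+1})\ge G_n(x^*)$, taking $x^*=x_{n+1}$ when $\lambda=0$.

Let $r=2$, so that $x^*=E_n\eta$. Linear regression of $\eta$ on the next response gives
$$G_n(x^*)\ge4\{E_n[(\eta-x^*)(F_\theta(x^*)-p)]\}^2\ge4a_1^2m_n^2 .$$
Thus $Em_{n+1}\le Em_n-4a_1^2E(m_n^2)$, which yields (b) and (c).

Let $r=1$ and $\kappa=\min(\omega,1-\omega)/2$. Let $x'$ be the point nearest to $x_{i+1}$ in the interval $\{x:P_i(\eta\le x)\ge\kappa,\ P_i(\eta\ge x)\ge\kappa\}$. The convex function $E_ih(\eta,\cdot)$ has slope at most $-\kappa$ to the left of this interval and at least $\kappa$ to its right. Therefore
\begin{equation}\label{eq:proj}
|x_{i+1}-x'|\le e_{i+1}/\kappa .
\end{equation}
Fix $n$, and put $J=\lfloor\sqrt n\eta\rfloor$ and $U^\pm=E_i(F_\theta(x')-p)^\pm$. Then $U^++U^-\ge a_1m_i$. If $U^-\ge U^+$, take $\Omega=\{J\le\lfloor\sqrt nx'\rfloor\}$, which contains $\{\eta\le x'\}$. Then
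$$\Cov_i(1_\Omega,F_\theta(x'))\ge U^+-a_2n^{-1/2}-P_i(\Omega)(U^+-U^-)\ge\kappa a_1m_i/2-a_2n^{-1/2}.$$
If $U^-<U^+$, the same bound holds for minus the covariance with $\Omega=\{J\ge\lfloor\sqrt nx'\rfloor\}$.

Let $\iota_i$ be the mutual information of $J$ and $y_{i+1}$ under $P_i$. Pinsker's inequality gives
$$\iota_i\ge2\Var_i\{E_i(y_{i+1}\mid J)\}\ge8\Cov_i(1_\Omega,y_{i+1})^2 .$$
Together with (\ref{eq:proj}), this shows that
\begin{equation}\label{eq:ratio}
m_i\le C(\sqrt{\iota_i}+n^{-1/2}+e_{i+1}).
\end{equation}
An integer-valued variable $X$ has entropy at most $C+\log(1+E|X|)$. Centering $J$ at the cell of a myopic dose at stage $n$ and using the chain rule, we obtain
$$\sum_{i=n}^{2n-1}E\iota_i\le C+\log(1+\mu_n),\qquad\text{where }\mu_n=\sqrt nEm_n .$$
Averaging (\ref{eq:ratio}) over $n\le i<2n$ now gives
$$\mu_{2n}\le C\{1+\sqrt{\log(1+\mu_n)}+\lambda\mu_n/n\}\le C'+\mu_n/2$$
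for $n\ge n_0=\lceil C''(1+\lambda)\rceil$. Iterating from $\mu_{n_0}\le\sqrt{n_0}$ and using the monotonicity of $Em_n$ gives $\mu_n\le C(1+n_0^{3/2}/n)$, a bound that is trivial for $n<n_0$. This is (b). Squaring and summing (\ref{eq:ratio}) gives (c). \qed

\begin{lemma}\label{lem:low}
Assume {\rm(A1)} and {\rm(A2)}. Along any sequence of designs and sample sizes $n\to\infty$ with $ED_n/n\to0$, we have $\liminf n^{r/2}Em_n\ge c_hE\sigma^r$.
\end{lemma}

\noindent\textit{Proof.} Draw $\eta'$ independently from the conditional law of $\eta$ given $(\nu,\F_n)$, and let $A_n'$ be $A_n$ computed at $(\eta',\nu)$. It has the same distribution as $A_n$. Since the mixed derivative of $F$ is bounded for each $\nu$,
$$|A_n-A_n'|\ge n|F_{(\eta',\nu)}(\eta)-p|-C_\nu D_n|\eta-\eta'|\ge(a_1n-C_\nu D_n)|\eta-\eta'| .$$
Hence $\sqrt n(\eta'-\eta)=O_P(1)$.

Let $\ell_n$ be the log-likelihood with $\nu$ fixed. The martingale $\ell_n'(\eta)$ is $O_P(\sqrt n)$. Differentiating $F_{(\eta,\nu)}(\eta)=p$ shows that $\partial_\eta F=-\partial_xF$ at $x=\eta$. Since $D_n/n$ and $W_n/n$ tend to $0$ in probability, $-\ell_n''(\eta+t/\sqrt n)/n\to\sigma^{-2}$ in probability, uniformly for bounded $t$. By Lebesgue's differentiation theorem, the conditional prior density at $\eta+t/\sqrt n$, divided by its value at $\eta$, tends to $1$ in $L^1(dt)$ on bounded intervals, almost surely.

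Bayes' formula and the tightness just proved now show that the law of $\sqrt n(\eta'-\eta)$ given $(\theta,\F_n)$ is within $o_P(1)$, in total variation, of a normal law with variance $\sigma^2$. Revealing $\nu$ cannot increase the Bayes risk, so for each $M$,
$$\liminf n^{r/2}Em_n\ge E\inf_tE[\min\{h(\sigma Z,t),M\}\mid\sigma].$$
The right side increases to $c_hE\sigma^r$ as $M\to\infty$. \qed

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:first}.} By Lemma~\ref{lem:rate}, for the lower bound we need only consider designs with $R_N\le C\sqrt N$ if $r=1$, or $R_N\le C\log N$ if $r=2$. For these, $ED_n/n\to0$ uniformly over $N^{3/4}\le n\le N$ or $\log^2N\le n\le N$, respectively. Lemma~\ref{lem:low} gives
\begin{equation}\label{eq:low}
V_N\ge\{c_hE\sigma^r-o(1)\}\sum_{n\le N}n^{-r/2}.
\end{equation}

Now use (\ref{eq:look}) with $\lambda$ fixed. Lemma~\ref{lem:rate} gives $ED_n+E|W_n|\le C_\lambda\sqrt n$. The supermartingale $m_n$ tends to $0$ a.s., and $E_nh(\eta,x_{n+1})\le(1+\lambda)m_n$, so $x_{n+1}-E_n\eta\to0$ a.s. Since $E_n\eta$ converges and $E|x_n-\eta|\to0$, it follows that $x_n\to\eta$ a.s.

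We next show that the slope $s=F_\theta'(\eta)$ is learned. Fix $\theta$. On $\{S_\infty<\infty\}$, the log-likelihood ratio of $P_\theta$ to $P^\circ$ is a convergent sum of divergences plus a martingale with finite predictable variation. It therefore has a finite limit $P_\theta$-a.s.\ on that event, and the restriction of $P_\theta$ to the event is absolutely continuous with respect to $P^\circ$ (Shiryaev, 1996, Section~VII.6). If $P_\theta(S_\infty<\infty)>0$, then $\eta$ must be an atom of the $P^\circ$-law of $\lim x_n$. There are only countably many such atoms, so $S_\infty=\infty$ a.s.\ by (A2). The martingale strong law and $x_n\to\eta$ now give
$$S_n^{-1}\sum_{i\le n}(x_i-\eta)(y_i-p)\to s\quad\text{a.s.}$$
Thus $s$ is a.s.\ a function of the response sequence, and $s_n=E_ns\to s$ a.s.

Since $x_n\to\eta$ and $D_n\to\infty$, we have $S_n=o(D_n)=o_P(\sqrt n)$. Consequently $W_n=A_n+ns(\bar x_n-\eta)+o_P(\sqrt n)$. Put $z_1=z$, $z_2=0$, and
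$$\wh x_n=\bar x_n-\frac{W_n}{ns_n}+\frac{z_r\sqrt{v/n}}{s_n}.$$
The martingale central limit theorem, applied given $\theta$, shows that $n^{r/2}h(\eta,\wh x_n)$ converges in law to $\sigma^rh(Z,z_r)$.

To pass to expectations, let $X_n=n^{-1/2}(|W_n|+\sum_{i\le n}|x_i-\bar x_n|)$. This is $\F_n$-measurable, and $EX_n\le C_\lambda$. By (A1),
$$a_1n|\eta-\bar x_n|\le n|F_\theta(\bar x_n)-p|\le|A_n|+C\sqrt nX_n .$$
So $\sqrt n|\eta-\wh x_n|\le C(1+X_n+|\wt A_n|)$. Since $m_n\le E_nh(\eta,\wh x_n)$, uniform integrability gives
$$\limsup n^{r/2}E(m_n;X_n\le M)\le c_hE\sigma^r$$
for each $M$. By Lemma~\ref{lem:rate}(c) and the Cauchy--Schwarz inequality,
$$\sum_{i=n}^{2n-1}E(m_i;X_i>M)\le C_\lambda M^{-1/2}n^{1-r/2}.$$
Finally, $R_N(\lambda)\le\sum_{n<N}Em_n+\lambda$. Summing over dyadic blocks and letting $M\to\infty$ gives the upper bound matching (\ref{eq:low}). \qed

\subsection*{A.2\quad Second-order theory for the EWOC loss}

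Assume the conditions of Theorem~\ref{thm:second}, which imply (A1) and (A2). Put $u_i=\beta(x_i-\eta)$ and $Q_n=1+\sum_{i\le n}(x_i-\bar x_n)^2$. We first record two tools, valid for every design.

\medskip
\noindent\textit{Posterior moments.} Theorem~5.1 of Brascamp and Lieb (1976) states that multiplying a Gaussian density by a log-concave function, and renormalizing, does not increase the absolute central moments of order $q\ge1$ of linear functionals. In the coordinates $(\bar u,\beta)$, where $\bar u=\beta(\bar x_n-\eta)$, the parameter set is convex and the negative log-likelihood has Hessian at least $c\operatorname{diag}(n,Q_n-1)$. The prior density and $e^{-c\beta^2/2}$ are both bounded above and below. Hence, for $\F_n$-measurable $l_1,l_2$,
\begin{equation}\label{eq:BL}
E_n|l_1(\bar u-E_n\bar u)+l_2(\beta-E_n\beta)|^q\le C_q(l_1^2/n+l_2^2/Q_n)^{q/2}.
\end{equation}
Let $t_1=1$ and $t_{n+1}=1/n+(x_{n+1}-\bar x_n)^2/Q_n$. Since $Q_{n+1}-Q_n=n(x_{n+1}-\bar x_n)^2/(n+1)\le1$, we have $\sum_{i\le n}t_i\le C\log n$ on every path, for $n\ge2$.

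With $x'$ as in (\ref{eq:proj}), $\beta(x'-\eta)$ is nonnegative with posterior probability at least $\kappa$, and likewise nonpositive. Its absolute moments are therefore bounded by multiples of its absolute central moments. Thus (\ref{eq:proj}) and (\ref{eq:BL}) give
\begin{equation}\label{eq:mom}
E_{i-1}|x_i-\eta|^q\le C_q(t_i^{q/2}+e_i^q).
\end{equation}
For the look-ahead design, Lemma~\ref{lem:rate}(a) then yields
\begin{equation}\label{eq:energy}
\sum_{j<i\le n}E(x_i-\eta)^2\le C(\log n+\lambda Em_j).
\end{equation}

\noindent\textit{Normal approximation.} Let $Y$ have a positive Lipschitz density $g$ on $[\xi_0,\xi_1]$, and let $k$ be either bounded by $1$ or $1$-Lipschitz. Stein's equation $f'(y)-yf(y)=k(y)-Ek(Z)$ has a solution with $|f|\le3$ (Chen, Goldstein and Shao, 2011, Lemma~2.4). Integration by parts, as in Ley and Swan (2013), gives
\begin{equation}\label{eq:stein}
|Ek(Y)-Ek(Z)|\le3\{E|Y+(\log g)'(Y)|+g(\xi_0)+g(\xi_1)\}.
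\end{equation}
Let $b_n$ be the sum of the marginal posterior densities of $\eta$ at $0$ and $1$ and of $\beta$ at $\beta_0$ and $\beta_1$. Bayes' formula gives $Eb_n=b_0$.

Given $(\beta,\F_n)$, the log-density of $\eta$ has derivative $-\beta A_n+O(1)$. Also, since $F_i=p+vu_i+O(u_i^2)$,
$$Z_n:=\beta\sqrt{nv}(\eta-\bar x_n)+w_n=\wt A_n+O(S_n/\sqrt n).$$
Apply (\ref{eq:stein}) given $(\beta,\F_n)$ and average over $\beta$. For test functions as above, which may now depend on $(\beta,\F_n)$, we obtain
\begin{equation}\label{eq:eps}
|E_nk(Z_n)-E_nk(Z)|\le\varepsilon_n:=Cn^{-1/2}(1+b_n+E_nS_n).
\end{equation}
Let $H(t)=Eh(Z,t)$, so that $H'=\Phi-\omega$ and $\min H=H(z)=\phi(z)$. If $\zeta=\sqrt{nv}(x-\bar x_n)$, then $\sqrt{nv}\,h(\eta,x)=\beta^{-1}h(Z_n,\beta\zeta+w_n)$. Therefore
\begin{equation}\label{eq:dec}
\sqrt{nv}\,m_n=\phi(z)E_n\beta^{-1}+\Gamma_n+O(\varepsilon_n),\qquad
\Gamma_n=\min_\zeta E_n\frac{H(\beta\zeta+w_n)-H(z)}\beta .
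\end{equation}
The choice $\zeta=(z-w_n)/E_n\beta$ shows that
\begin{equation}\label{eq:gam}
0\le\Gamma_n\le C\min\{|w_n-z|(\Var_n\beta)^{1/2},\ (w_n-z)^2\Var_n\beta\}.
\end{equation}
Finally, we realize the responses as $y_i=1\{U_i\le F_i\}$, with the $U_i$ i.i.d.\ uniform and independent of $\theta$, and put $y_i^\circ=1\{U_i\le p\}$.

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:second}(i).} Put $\xi=\eta-A_n/(nv\beta)$. With $\beta$ and the data fixed, we have
$$\partial_\eta A_n=\beta\sum_{i\le n}F_i(1-F_i)\ge cn,\qquad|\partial_\eta\xi|\le CD_n/n,$$
and $D_n$ is convex in $\eta$. Let primes refer to an independent draw of $\eta$ given $(\beta,\F_n)$. Then
$$|\xi-\xi'|\le Cn^{-2}|A_n-A_n'|(D_n+D_n').$$
Since $D_n\le n$, the variable $Y=\beta\sqrt{nv}\{\eta-E(\xi\mid\beta,\F_n)\}$ satisfies $E|Y-\wt A_n|\le C(ED_n/n)^{1/2}$. Applying (\ref{eq:stein}) to $Y$ given $(\beta,\F_n)$ yields
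$$\sqrt n\,Eh(\eta,x_{n+1})\ge\phi(z)E\sigma-C\{(1+ED_n)/n\}^{1/2}.$$
We may restrict attention to designs with $ED_N\le C\sqrt N$. Summation over $n<N$ proves (i). \qed

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:second}(ii).} Let $\lambda$ be large and $n=\lceil\lambda^{3/2}\rceil$. The main step is to show that
\begin{equation}\label{eq:learn}
E\Var_{3n}\beta\le C\lambda^{-1/32}.
\end{equation}
At stage $i\in[n,3n)$, let $x^*$ be the EWOC dose and $x^\dagger$ the endpoint of $[0,1]$ farther from it. Put $\chi_i=\Cov_i(1\{\eta<x^*\},F_\theta(x^\dagger))$. We bound $|\chi_i|$ from above using optimality in (\ref{eq:look}), and from below in terms of $\Var_i\beta$.

Let $M_i$ be the maximum of the marginal posterior density of $\eta$. Integrating the absolute derivative of that density gives $M_i\le C(1+E_i|A_i|)$, so $EM_i\le C\sqrt n$. After a response $y$ at $x^\dagger$, the dose $x^*-ty$ has expected loss at most $m_i-t\chi_i+M_it^2/2$, and projecting it onto $[0,1]$ can only help. Minimizing over $t$ gives $G_i(x^\dagger)\ge\chi_i^2/(2M_i)$.

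On the other hand, (\ref{eq:look}) implies $G_i(x^\dagger)\le G_i(x_{i+1})+1/\lambda$, and $\sum_{i\ge n}EG_i(x_{i+1})\le Em_n\le C/\sqrt n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:chi}
\frac1n\sum_{i=n}^{3n-1}E|\chi_i|\le C(\sqrt n/\lambda)^{1/2}\le C\lambda^{-1/8}.
\end{equation}

Next, put $\zeta=\sqrt{iv}(x^*-\bar x_i)$, $g(\beta)=\Phi(\beta\zeta+w_i)$ and $f(\beta)=F_{(x^*,\beta)}(x^\dagger)$. Both functions are monotone, and $|f'|\ge c$. By (\ref{eq:eps}) and $|F_\theta(x^\dagger)-f(\beta)|\le C|\eta-x^*|$,
$$|E_ig-\omega|\le\varepsilon_i,\qquad\chi_i=\Cov_i(g,f)+O(\varepsilon_i+m_i).$$
Suppose that $\varepsilon_i\le\kappa$, and choose $\beta^*\in[\beta_0,\beta_1]$ with $g(\beta^*)=E_ig$. Then $|\beta^*\zeta+w_i-z|\le C\varepsilon_i$, and
$$|\Cov_i(g,f)|=E_i\big[|g-g(\beta^*)|\,|f-f(\beta^*)|\big]\ge c\min(|\zeta|,1)\Var_i\beta .$$
It follows that
\begin{equation}\label{eq:key}
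\min(|w_i-z|,1)\Var_i\beta\le C(|\chi_i|+\varepsilon_i+m_i).
\end{equation}
This holds trivially when $\varepsilon_i>\kappa$.

If $Q_i>\lambda^{1/4}$, then $\Var_i\beta\le C\lambda^{-1/4}$ by (\ref{eq:BL}). For the other case, note that
$$S_i\le Q_i+i(\bar x_i-\eta)^2\le CQ_i+C\sum_{i/2<j\le i}(x_j-\eta)^2 .$$
Hence (\ref{eq:energy}) and Lemma~\ref{lem:rate}(b) give $E(\varepsilon_i;Q_i\le\lambda^{1/4})\le C\lambda^{-1/2}$. Combining these bounds with (\ref{eq:chi}) and (\ref{eq:key}), we obtain
\begin{equation}\label{eq:avg}
\frac1n\sum_{i=n}^{3n-1}E\{\min(|w_i-z|,1)\Var_i\beta\}\le C\lambda^{-1/8}.
\end{equation}

It remains to show that $w_i$ cannot stay close to $z$. Let $\tau=\lambda^{-3/32}$ and $k=\lceil\tau^{4/3}n\rceil$. For $n\le i<2n$, let $\Omega_i=\{|w_i-z|<\tau,\ |w_{i+k}-z|<\tau\}$. On $\Omega_i$, the increment $W_{i+k}-W_i$ lies in a nonrandom interval of length $C\tau\sqrt n$. By Lemma~\ref{lem:rate}, the average over $i$ of $\sum_{j=i+1}^{i+k}E|y_j-y_j^\circ|$ is at most $Ck/\sqrt n$. Binomial point probabilities are at most $C/\sqrt k$, so Markov's inequality gives
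$$\frac1n\sum_{i=n}^{2n-1}P(\Omega_i)\le\frac{Ck}{\tau n}+C\tau\sqrt{n/k}\le C\tau^{1/3}.$$
Because $\Var_i\beta$ is a bounded supermartingale,
$$E\Var_{3n}\beta\le CP(\Omega_i)+\sum_{j\in\{i,i+k\}}E(\Var_j\beta;\ |w_j-z|\ge\tau).$$
Averaging over $i$ and using (\ref{eq:avg}) bounds this by $C\tau^{1/3}+C\lambda^{-1/8}/\tau$, which proves (\ref{eq:learn}).

Now let $j\ge\lambda^4$. By (\ref{eq:energy}), $E\varepsilon_j\le Cj^{-1/4}$. Bounding the first $\lceil\lambda^2\rceil$ terms of $D_j$ by $1$ and applying (\ref{eq:energy}) to the rest gives $ED_j^2\le Cj\log j$. Thus $Ew_j^2\le C\log j$, and (\ref{eq:gam}) and (\ref{eq:learn}) give $E\Gamma_j\le C\lambda^{-1/64}\sqrt{\log j}$. Lemma~\ref{lem:rate} shows that $\sum_{j<\lambda^4}Em_j+\sum_jEe_j\le C\lambda^2$. Summing (\ref{eq:dec}) therefore gives, for every horizon $N$,
$$R_N(\lambda)\le V_N^*+C\big(\lambda^2+N^{1/4}+\lambda^{-1/64}\sqrt{N\log N}\big).$$
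This proves (ii). \qed

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:second}(iii).} Here $e_i=0$. We first show that, for every $q\ge1$,
\begin{equation}\label{eq:allmom}
\|x_n-\eta\|_q\le C_qn^{-1/2},\qquad\|w_n\|_q\le C_q,\qquad\|Q_n^{-1}\|_q\le C_q/\log n .
\end{equation}
H\"older's inequality gives $S_n^q\le(\sum t_i)^{q-1}\sum t_i^{1-q}|x_i-\eta|^{2q}$. By (\ref{eq:mom}), $\|S_n\|_q\le C_q\log n$, and so $\|\bar x_n-\eta\|_q\le C_q\sqrt{(\log n)/n}$.

Let $\Lambda_j$ be the likelihood ratio of $P$ to $P^\circ$ on $(\theta,\F_j)$. Under $P^\circ$, its $i$th factor has conditional second moment $1+(F_i-p)^2/v$. Therefore $E^\circ(\Lambda_j^2e^{-CS_j})\le1$. If $S_j\le s$, then $|\eta-\bar x_j|\le\sqrt{s/j}$, and under $P^\circ$ the doses are independent of $\eta$. The Cauchy--Schwarz inequality gives
$$P(S_j\le s)\le Ce^{Cs}(s/j)^{1/4}.$$
Take $j=\lfloor\sqrt n\rfloor$. If $Q_n\le c_0\log n$ and $|\bar x_n-\eta|\le n^{-1/4}$, then $S_j\le2c_0\log n+2$. For small $c_0$ it follows that $P(Q_n\le c_0\log n)=O(n^{-1/10})$. This proves the last bound in (\ref{eq:allmom}).

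For an independent posterior draw $(\eta',\beta')$, we have
$$\beta'(\eta-\eta')=\bar u'-\bar u+(\beta'-\beta)(\eta-\bar x_n).$$
By (\ref{eq:BL}) and H\"older's inequality, $\|\eta-\eta'\|_q\le C_qn^{-1/2}$. Since $x_{n+1}$ is the $\omega$-quantile, $\kappa E_n|\eta-x_{n+1}|^q\le E_n|\eta-\eta'|^q$. This proves the first bound in (\ref{eq:allmom}), and the second follows from $|W_n|\le|A_n|+CD_n$. We also have $E\varepsilon_n=O(n^{-1/2}\log n)$.

We next find the limiting behavior of the doses. Put $\zeta_n=\sqrt{nv}(x_{n+1}-\bar x_n)$, which is $O_P(1)$. Since $E_n\Phi(\beta\zeta_n+w_n)=\omega+O(\varepsilon_n)$ and $E\Var_n\beta\to0$, we have $\beta\zeta_n+w_n\to z$ in probability. Let $A_n^\circ=(nv)^{-1/2}\sum_{i\le n}(y_i^\circ-p)$, so that $E(\wt A_n-A_n^\circ)^2\le CED_n/n\to0$. By (\ref{eq:allmom}), the following hold with errors tending to $0$ in $L^2$:
\begin{align*}
\sqrt{nv}\,u_{n+1}&=\beta\zeta_n+w_n-Z_n=z-A_n^\circ+o(1),\\
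w_n&=w_n^\circ+o(1),\qquad\text{where }w_n^\circ=A_n^\circ+n^{-1/2}\sum_{i<n}i^{-1/2}(z-A_i^\circ).
\end{align*}
The variable $w_n^\circ$ is independent of $\theta$. Its mean tends to $2z$ and its variance to $\int_0^1(1+\log t)^2dt=1$. Also, for $i\le j$, the covariance of $(z-A_i^\circ)^2$ and $(z-A_j^\circ)^2$ is $O(\sqrt{i/j})$, so $\sum_{i<n}(z-A_i^\circ)^2/i$ has variance $O(\log n)$. Since $Q_n=S_n+O_P(1)$, we conclude that
\begin{equation}\label{eq:limits}
E(w_n^\circ-z)^2\to1+z^2,\qquad v\beta^2Q_n/\log n\to1+z^2\quad\text{in probability}.
\end{equation}

Given $(\eta,\F_n)$, the log-density of $\beta$ has derivative
$$\sum_{i\le n}(x_i-\eta)(y_i-F_i)+O(1)=\sum_{i\le n}(x_i-\bar x_n)y_i-v(Q_n-1)\beta+\Delta_n ,$$
where $|\Delta_n|\le C+|(\bar x_n-\eta)A_n|+C\sum|x_i-\bar x_n|u_i^2$. By (\ref{eq:allmom}), $E|\Delta_n|\le C$. Apply (\ref{eq:stein}) and average over $\eta$. The posterior law of $\sqrt{v(Q_n-1)}\,\beta$ is then within $C(E_n|\Delta_n|+b_n)(Q_n-1)^{-1/2}=o_P(1)$ of a normal law with unit variance, in total variation. Its fourth central moment is bounded by (\ref{eq:BL}). Hence $vQ_n\Var_n\beta\to1$ in probability, and by (\ref{eq:limits}),
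\begin{equation}\label{eq:varb}
(\log n)\Var_n\beta\to\beta^2/(1+z^2)\quad\text{in probability}.
\end{equation}

We can now evaluate $\Gamma_n$. By (\ref{eq:BL}), (\ref{eq:gam}) and (\ref{eq:allmom}), $\Gamma_n\log n$ is bounded in $L^2$. Put $\bar\beta=E_n\beta$. By Jensen's inequality, the minimizer in (\ref{eq:dec}) satisfies $\bar\beta\zeta+w_n-z=O_P((\log n)^{-1/2})$. For such $\zeta$, Taylor's formula and (\ref{eq:BL}) show that the quantity minimized is
$$\frac{\phi(z)}{2\bar\beta}\{\zeta^2\Var_n\beta+(\bar\beta\zeta+w_n-z)^2\}+O_P((\log n)^{-3/2}).$$
Minimizing and using (\ref{eq:varb}) gives
$$\Gamma_n\log n=\frac{\phi(z)(w_n^\circ-z)^2}{2\beta(1+z^2)}+o_P(1).$$
By uniform integrability and (\ref{eq:limits}), $(\log n)E\Gamma_n\to\phi(z)E(\beta^{-1})/2$. Thus (\ref{eq:dec}) yields
$$Em_n=\frac{\phi(z)E\sigma}{\sqrt n}\left\{1+\frac{1+o(1)}{2\log n}\right\}.$$
Summation gives (\ref{eq:price}) with $V^*$ in place of $V$. Parts (i) and (ii) show that $V/V^*=1+O(N^{-\epsilon})$, which completes the proof. \qed

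\subsection*{A.3\quad Deviance loss}

Assume the conditions of Theorem~\ref{thm:third}. Again put $u_i=\beta(x_i-\eta)$, and let $\psi(u)=\log(1-p+pe^u)$. Then $F_i=\psi'(u_i)$, and the $i$th log-likelihood ratio of $P_\theta$ to $P^\circ$ is $u_iy_i-\psi(u_i)$. The $i$th loss is $K(u_i)$, where $K(u)=u\psi'(u)-\psi(u)$. We use the elementary facts
\begin{equation}\label{eq:K}
K(u)\sim vu^2/2\ \ (u\to0),\qquad c\le\frac{K(u)}{\min(u^2,1)}\le C,\qquad\psi''(u)\le Ce^{-|u|}.
\end{equation}
Put $L_j=\sum_{i\le j}K(u_i)$ and $B_j=\sum_{i\le j}u_i(y_i-F_i)$. The martingale $B_j$ has predictable variation $T_j=\sum_{i\le j}u_i^2\psi''(u_i)\le CL_j$.

For a given $n$, let $n'=\lfloor n/\log^6n\rfloor$. Call $i$ \textit{central} if $|u_i|\le2/\log n$, and let $L^*$ be the sum of $K(u_i)$ over central $i\le n'$. Let $x_j^{\rm med}$ be a median of $x_1,\ldots,x_j$. At least half of these doses are as far from $\eta$ as the median is. So for $j\in\{n',n\}$ and large $n$,
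\begin{equation}\label{eq:med}
L_j\le\log^2n\quad\text{implies}\quad\beta|x_j^{\rm med}-\eta|\le Cj^{-1/2}\log n .
\end{equation}

\begin{lemma}\label{lem:count}
For each $n$, take a design with $R_n\le\{\frac12+o(1)\}\log n$. Then, for every $\epsilon>0$,
\begin{equation}\label{eq:count}
P\{L^*\le(\tfrac12-\epsilon)\log n\}=O(1/\log n).
\end{equation}
Consequently $E(L_n-L^*)=o(\log n)$, and $2L^*/\log n$, $T_{n'}/\log n$ and $T_n/\log n$ tend to $1$ in $L^1$.
\end{lemma}

\noindent\textit{Proof.} Let $\alpha=\epsilon/5$, and divide $[0,1]$ into $\lceil n^{2\alpha}\rceil$ equal cells. Let $\wt\eta$ be the midpoint of the cell containing $\eta$, and put $\wt u_i=\beta(x_i-\wt\eta)$. Let $\mathcal I=\{i\le n':|\wt u_i|\le1/\log n\}$.

Define a law $\wt P$ of $y=(y_1,\ldots,y_{n'})$ by giving $y_i$ conditional mean $p$ if $i\in\mathcal I$, and $\psi'(\wt u_i)$ otherwise. It depends on $\theta$ only through $\beta$ and the cell. The martingale sum $B'=\sum_{i\in\mathcal I}u_i(y_i-F_i)$ has second moment $O(\log n)$. By Markov's inequality, the conditions
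$$L_{n'}\le\log^2n,\qquad|B'|\le\alpha\log n,\qquad|\log\beta|\le\alpha\log n,\qquad\pi_0(\theta)\le n^\alpha$$
hold except with probability $O(1/\log n)$. Let $\Omega$ be the event that they hold and that $L^*\le(\frac12-\epsilon)\log n$.

On $\Omega$ we have $|u_i-\wt u_i|\le n^{-\alpha}$. Thus, for large $n$, all indices in $\mathcal I$ are central, and at most $C\log^4n$ indices $i\le n'$ lie outside $\mathcal I$. Since $uy-\psi(u)$ is $1$-Lipschitz in $u$,
$$\log\{P_\theta(y)/\wt P(y)\}\le L^*+B'+Cn^{-\alpha}\log^4n\le(\tfrac12-\epsilon+\alpha)\log n+1 .$$
For fixed $(\beta,y)$, (\ref{eq:med}) confines $\eta$ to an interval of length $C(\log n)/(\beta\sqrt{n'})$. Integrating first over $\eta$, and then summing $\wt P(y)$ over $y$ and over the cells, gives
$$P(\Omega)\le Cn^{2\alpha}\,n^{1/2-\epsilon+\alpha}\,n^\alpha\,\frac{\log n}{\sqrt{n'}}\int_{n^{-\alpha}}^{n^\alpha}\frac{d\beta}\beta=O(n^{-\alpha}\log^5n).$$
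This proves (\ref{eq:count}). The remaining assertions follow from $0\le L^*\le L_n$, the bound on $EL_n=R_n$, and (\ref{eq:K}). \qed

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:third}.} Write $r_n=\frac12\log(vn\log n)$. We show that the predictive CRM has $\limsup(R_n-r_n)\le\mathcal H-\log(2\pi e)$, and that $\liminf(V_n-r_n)$ is at least the same constant.

\medskip
\noindent\textit{Upper bound.} For the predictive CRM, (\ref{eq:id}) and the nonnegativity of relative entropy give
$$R_n=I_n\le-E\log\int\frac{P_{\theta'}(y_1,\ldots,y_n)}{P_\theta(y_1,\ldots,y_n)}\,\wt\pi(\theta')\,d\theta'$$
for any density $\wt\pi$ on $\mathbb R\times(0,\infty)$, with the dose rule held fixed. Take $\wt\pi=(1-\epsilon)f+\epsilon g$, where $f$ is a bounded continuous density and $g(\eta,\beta)=\min(1,\beta^{-2})/\{4(1+|\eta|)^2\}$.

Substitute $\beta'=(1+t)\beta$ and $\eta'=\eta-s/\beta'$. Then $u_i'=u_i+s+tu_i$ and $d\theta'=ds\,dt/(1+t)$. The log-likelihood ratio is $sA_n+tB_n-\Delta$, where
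$$\Delta=\tfrac12\sum_{i\le n}\psi''(\xi_i)(s+tu_i)^2$$
for some $\xi_i$ between $u_i$ and $u_i'$. Put $s=\wt s/\sqrt{nv}$, $t=\wt t/\sqrt{\log n}$ and $\wt B_n=B_n/\sqrt{\log n}$. Restricting the integral to the box $|\wt s|,|\wt t|\le M$ gives
\begin{equation}\label{eq:up}
R_n\le r_n-E\log\int_{-M}^M\!\int_{-M}^Me^{\wt s\wt A_n+\wt t\wt B_n-\Delta}\,d\wt s\,d\wt t-E\inf_{\rm box}\log\frac{\wt\pi(\theta')}{1+t}.
\end{equation}
On the box, $|\log\wt\pi(\theta')|\le C_{f,\epsilon}(1+|\log\beta|)$ for large $n$. The last expectation therefore tends to $E\log\wt\pi(\theta)$ by dominated convergence.

By (\ref{eq:K}), $\Delta\le C(ns^2+t^2L_n)$ on the box. Taking $M=1$ and applying Jensen's inequality in (\ref{eq:up}) gives $R_n\le r_n+O(1)+CR_n/\log n$. As $R_n$ is finite, $R_n\le r_n+O(1)$, so Lemma~\ref{lem:count} applies.

Now let $M$ be any fixed number. There are at most $CL_n\log^2n$ noncentral indices. Their contribution to $\Delta$ is at most $C\{s^2L_n\log^2n+t^2(L_n-L^*)\}$, which tends to $0$ in $L^1$. At central indices, $\psi''(\xi_i)\to v$ uniformly. For the cross term, splitting the sum at $n'$ gives
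$$E\Big|\sum_{i\ \rm central}u_i\Big|\le C(n'EL^*)^{1/2}+C\{nE(L_n-L^*)\}^{1/2}=o(\sqrt{n\log n}).$$
Hence $\sup_{\rm box}|\Delta-(\wt s^2+\wt t^2)/2|\to0$ in $L^1$.

Each of $\wt A_n$ and $\wt B_n$ converges in law to $Z$ by the martingale central limit theorem. Indeed, their predictable variations tend to $1$, and the sums of the fourth moments of their increments are $O(1/n)$ and $O(R_n/\log^2n)$. The function
$$\Psi_M(a)=\log\int_{-M}^Me^{sa-s^2/2}\,ds$$
is continuous and bounded below. Therefore (\ref{eq:up}) gives
$$\limsup(R_n-r_n)\le-2E\Psi_M(Z)-E\log\wt\pi(\theta).$$
As $M\to\infty$, $2E\Psi_M(Z)$ increases to $\log(2\pi e)$. Let $f\to\pi_0$ almost everywhere, apply Fatou's lemma with the integrable minorant $\log(\epsilon g)$, and then let $\epsilon\to0$. This proves the upper bound.

\medskip
\noindent\textit{Lower bound.} For each $n$, take a design with $R_n\le V_n+1/n$. By the upper bound, Lemma~\ref{lem:count} applies. By (\ref{eq:id}), for any conditional density $k(\theta\mid\F_n)$,
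\begin{equation}\label{eq:var}
R_n\ge I_n\ge\mathcal H+E\log k(\theta\mid\F_n).
\end{equation}
We construct $k$ from two approximate pivots. Fix a small $\epsilon>0$, and let $\Omega_n$ be the event on which
$$L_n\le\log^2n,\quad L^*>(\tfrac12-\epsilon)\log n,\quad|\log\beta|\le\tfrac14\log n,\quad|B_{n'}|\le(\log n)^{3/4},\quad|A_{n'}|\le\sqrt{n'}\log n .$$
By (\ref{eq:count}) and Markov's inequality, $P(\Omega_n^c)=O((\log n)^{-1/2})$.

The first pivot is $Y_1=\beta\sqrt{nv}(\eta-\bar x_n)+w_n$. For $|u|\le\beta$ we have $|\psi'(u)-p-vu|\le C(1+\beta)K(u)$, and so
$$|Y_1-\wt A_n|\le C(1+\beta)L_n/\sqrt n .$$
Since $E\wt A_n^2\to1$, it follows that $\limsup E(Y_1^2;\Omega_n)\le1$. The same bound shows that $\log(1+|Y_1|)$ is uniformly integrable.

For the second pivot, let $\wh\beta$ be the root $b\in[1/n,n]$ of
$$\sum_{i\le n'}(x_i-x_n^{\rm med})\{y_i-\psi'(b(x_i-x_n^{\rm med}))\}=0$$
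if there is exactly one, and let $\wh\beta=1$ otherwise. Put $Y_2=\sqrt{\log n}\,\log(\beta/\wh\beta)$. With $d=\beta(x_n^{\rm med}-\eta)$ and $b=(1+t)\beta$, the equation becomes $\Xi(t)=0$, where
$$\Xi(t)=\sum_{i\le n'}(u_i-d)\{y_i-\psi'((1+t)(u_i-d))\}$$
is nonincreasing in $t$. On $\Omega_n$, (\ref{eq:med}) gives $\sqrt{n'}\,|d|\le C/\log^2n$. By (\ref{eq:K}), uniformly on $\Omega_n$,
$$|\Xi(0)-B_{n'}|\le|dA_{n'}|+C|d|\{(n'L_n)^{1/2}+n'|d|\}\to0 .$$
For $|t|\le1/2$ and large $n$, retaining only the central indices gives
$$-\Xi'(t)\ge\{v-o(1)\}\sum_{i\le n',\ i\ \rm central}(u_i-d)^2\ge(1-3\epsilon)\log n .$$
Thus on $\Omega_n$ there is a unique root, and it satisfies $|t|\le(|B_{n'}|+1)/\{(1-3\epsilon)\log n\}=o(1)$. Since $EB_{n'}^2=ET_{n'}\sim\log n$,
$$\limsup E(Y_2^2;\Omega_n)\le(1-3\epsilon)^{-2}.$$
Moreover, $\log(1+|Y_2|)\le C\log\log n+\log(1+|\log\beta|)$ everywhere. In view of the bound on $P(\Omega_n^c)$, we have $E\{\log(1+|Y_j|);\Omega_n^c\}\to0$ for $j=1,2$.

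Given $\F_n$, the map $(\eta,\beta)\mapsto(Y_1,Y_2)$ is a bijection from $\mathbb R\times(0,\infty)$ to $\mathbb R^2$ with constant Jacobian $e^{r_n}$. In (\ref{eq:var}) take
$$k=e^{r_n}k_0(Y_1)k_0(Y_2),\qquad k_0(y)=(1-\epsilon)\phi(y)+\frac{\epsilon}{2(1+|y|)^2}.$$
Bounding $k_0$ below by its first term on $\Omega_n$ and by its second term on $\Omega_n^c$ gives
$$\liminf(V_n-r_n)\ge\mathcal H+2\log(1-\epsilon)-\log(2\pi)-\tfrac12-\tfrac12(1-3\epsilon)^{-2}.$$
Letting $\epsilon\to0$ proves (\ref{eq:three}) and shows that $R_N-V_N\to0$ for the predictive CRM.

In the discounted case, $0\le R^\delta-V^\delta\le E(R_T-V_T)\to0$. The expansion follows because $E\log(T/N)$ tends to minus Euler's constant and $E\log\log(T+2)-\log\log N\to0$. \qed

\end{document}
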